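\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{que}[equation]{Question}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\rmitem}[1]{\item[\textup{(#1)}]}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\RHom}{\opn{RHom}}
\newcommand{\End}{\opn{End}}
\newcommand{\Ext}{\opn{Ext}}
\newcommand{\Cok}{\opn{Coker}}
\newcommand{\Db}[1]{\mathsf{D}^{\mathrm{b}}(\opn{\mathsf{Mod}}(#1))}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}
\newcommand{\fr}[1]{\langle #1\rangle}

\title[Tilting Complexes and the Goldie Condition]
{Tilting Complexes over Simple Rings and the Goldie Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

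\begin{document}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Derived equivalence is in general much coarser than Morita equivalence.
Yekutieli and Zhang \cite{YZ} found that the two notions agree for
simple rings that are Goldie on both sides. We extend their theorems to
rings that are Goldie on one side, and we show by examples that the
theorems are false for arbitrary simple rings.

Fix a field $k$. Rings, homomorphisms and bimodules are understood over
$k$, and so is an unadorned $\otimes$. The opposite of a ring $B$ is
$B^\circ$. The words `Goldie' and `noetherian' refer to both sides
unless a side is named.

Let $T$ be a two-sided tilting complex over $(A,B)$, with $B$ simple and
Goldie. Then \cite[0.1]{YZ} says that $T$ is a shift of an invertible
bimodule, and that $\opn{DPic}(B)=\mathbb Z\times\opn{Pic}(B)$. Our
first theorem contains this result.

\begin{thm}\label{A}
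Let $T$ be a two-sided tilting complex over $(A,B)$, where $B$ is a
simple right Goldie ring.
\begin{enumerate}
\item If $B$ is left Goldie, or if every prime factor ring of $A$ is
right Goldie, then $T\cong P[n]$ for an integer $n$ and an invertible
bimodule $P$.
\item $\opn{DPic}(B)=\mathbb Z\times\opn{Pic}(B)$.
\item If $A$ is left noetherian, then $A$ is simple and $T$ is a shift
of a bimodule.
\end{enumerate}
\end{thm}

The condition on $A$ in part (1) is also necessary, since a ring Morita
equivalent to $B$ is simple and right Goldie.

\begin{thm}\label{B}
Let $R$ be a dualizing complex over $(A,B)$, where $A$ is left
noetherian, $B$ is right noetherian, and one of them is simple. Then
$R\cong P[n]$ for an integer $n$ and a bimodule $P$. Suppose in addition
that one of the following holds.
\begin{enumerate}
\rmitem{i} Both rings are simple, and one of them is Goldie.
\rmitem{ii} One of the rings is noetherian and has a dualizing complex.
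\end{enumerate}
Then $P$ is invertible, and $A$ and $B$ are simple noetherian Gorenstein
rings.
\end{thm}

The last conclusion is proved in \cite[0.2]{YZ} under stronger
hypotheses: there both rings are Goldie in (i), and the simple ring is
Goldie in (ii).

\begin{cor}\label{C}
Let $A$ and $B$ be derived equivalent rings, each noetherian on at least
one side. If $B$ is simple, then so is $A$. If moreover they are
noetherian on the same side, then they are Morita equivalent.
\end{cor}

One would like to have these statements for all simple rings. Our main
result shows that this is impossible.

\begin{thm}\label{D}
Let $k$ be any field.
\begin{enumerate}
\item There are a simple principal left ideal domain $A$, a simple
principal right ideal domain $B$, and a bimodule $P$ that is both a
two-sided tilting complex and a dualizing complex over $(A,B)$, such
that $A$ and $B$ are not Morita equivalent.
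\item There is a simple right Ore domain that is derived equivalent to a
ring that is not simple.
\item For every group $G$ there are a simple ring $C$ and an embedding
$G\to\opn{DPic}(C)$ whose image meets $\mathbb Z\times\opn{Pic}(C)$
trivially.
\end{enumerate}
\end{thm}

By part (1), the bimodule in Theorem \ref{A}(3) need not be invertible,
and the Goldie condition that remains in Theorem \ref{B}(i) is needed.
By part (2), simplicity is not a derived invariant, and Theorem
\ref{A}(3) needs a hypothesis on $A$. By part (3), Theorem \ref{A}(2)
fails without the Goldie condition. Simple domains that are principal on
one side only were constructed by Cozzens \cite{Cz} and Cohn \cite{Co1}.
Ours are built differently, by adjoining free variables to the
projective line.

Section 1 contains two lemmas on bimodules. Theorem \ref{A} and
Corollary \ref{C} are the subject of Section 2, and Theorem \ref{B} that
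of Section 3. In Section 4 we embed a free ideal ring in a principal
ideal domain. Intersections of such domains give parts (1) and (3) of
Theorem \ref{D} in Section 5. Part (2) is proved in Section 6, which
ends with a case that we leave open.

\section{Preliminaries}

Modules are left modules unless we say otherwise, and \emph{finite}
means finitely generated. In this section $B$ is a simple right Goldie
ring with right quotient ring $Q$. Thus $Q$ is simple artinian and flat
as a left $B$-module. The kernel of $M\to M\otimes_BQ$ is the torsion
submodule of the $B^\circ$-module $M$; see \cite[Chapter 2]{MR}. Part
(1) of the next lemma is also the first step of \cite[1.1]{YZ}.

\begin{lem}\label{bimod}
Let $M$ be an $A$-$B$-bimodule.
\begin{enumerate}
\item If $M$ is nonzero and finite over $A$, then $M\otimes_BQ\neq0$.
\item If $M$ is noetherian over $A$, then it is torsion-free over
$B^\circ$.
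\item Let $C$ be a simple artinian ring and $N$ a $B$-$C$-bimodule
finite over $C^\circ$. Then the action of $B$ on $N$ extends to $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $m_1,\dots,m_r$ generate $M$ over $A$. The kernel of
$B\to M^r$, $b\mapsto(m_ib)$, is the annihilator of $M$, which is zero.
Now tensor with $Q$.

(2) Apply (1) to the torsion submodule, which is a sub-bimodule.

(3) The $C$-$B$-bimodule $N^*=\Hom_{C^\circ}(N,C)$ has finite length
over $C$. By (2) a regular element of $B$ acts on it injectively, hence
bijectively. So this element acts bijectively on $N\cong N^{**}$, and
the universal property of $Q$ applies.
\end{proof}

\begin{lem}\label{onedeg}
Let $A$ be left noetherian, and let $M\in\Db{A\otimes B^\circ}$ have
cohomologies finite over $A$. Let $Y$ be a bounded complex of
$B$-modules such that the regular elements of $B$ act bijectively on
every $\rH^jY$. Suppose $M\Lot_BY$ has exactly one nonzero cohomology
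module $E$. Then $M$ is a shift of a bimodule, which embeds as an
$A$-module in $E^r$ for some $r$.
\end{lem}

\begin{proof}
Each $\rH^jY$ is a $Q$-module, so it is flat over $B$. The K\"unneth
formula gives isomorphisms of $A$-modules
\[ \rH^l(M\Lot_BY)\cong\bigoplus_{i+j=l}\rH^iM\otimes_B\rH^jY . \]
Fix $j$ with $\rH^jY\ne0$. Then $Q$ is a direct summand of some
$(\rH^jY)^r$. By Lemma \ref{bimod}(2) there are injections
$\rH^iM\to\rH^iM\otimes_BQ\to\rH^{i+j}(M\Lot_BY)^r$ for all $i$.
\end{proof}

\section{Two-Sided Tilting Complexes}

We recall a definition of Rickard \cite{Ri}, in the form used in
\cite{Ye}.

\begin{dfn}
A complex $T\in\Db{A\otimes B^\circ}$ is a \emph{two-sided tilting
complex} over $(A,B)$ if $T\Lot_BT^\vee\cong A$ and
$T^\vee\Lot_AT\cong B$, in the derived categories of bimodules, for some
$T^\vee\in\Db{B\otimes A^\circ}$. In this case $A$ and $B$ are
\emph{derived equivalent}. For $A=B$ the isomorphism classes of these
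complexes form the group $\opn{DPic}(B)$.
\end{dfn}

We use the following facts from \cite{Ri,Ye}. The complexes $T$ and
$T^\vee$ are perfect on both sides, each is the dual of the other over
either ring, and $A\cong\RHom_{B^\circ}(T,T)$. A $B^\circ$-module $P$ is
a two-sided tilting complex over $(\End_{B^\circ}(P),B)$ if it is a
\emph{tilting module}. This means that $P$ has a resolution of length
one by finite projective modules, $\Ext^1_{B^\circ}(P,P)=0$, and there
is an exact sequence $0\to B\to P_0\to P_1\to0$ with the $P_i$ summands
of finite direct sums of copies of $P$.

The idea of tensoring top cohomologies, used below, comes from the
treatment of local rings in \cite{Ye,RZ}.

\begin{prop}\label{crit}
Let $T$ be a two-sided tilting complex over $(A,B)$, where $B$ is simple
right Goldie with right quotient ring $Q$. Let $N$ be the top nonzero
cohomology of $T^\vee$. If $Q\otimes_BN\ne0$, then $T$ is a shift of an
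invertible bimodule.
\end{prop}

\begin{proof}
After a shift, the top nonzero cohomology of $T$ is $M=\rH^0T$. Write
$N=\rH^jT^\vee$. The top cohomology of a perfect complex is finite, so
$M\otimes_BQ\neq0$ by Lemma \ref{bimod}(1). Hence there are a nonzero
$B^\circ$-linear map $\phi:M\to Q$ and a nonzero $B$-linear map
$\psi:N\to Q$. Take nonzero elements $q\in\phi(M)$ and
$bc^{-1}\in\psi(N)$, with $b,c\in B$. As $BbB=B$ we have $qBb\neq0$.
Thus $\phi(M)\psi(N)\ne0$, and
\[ \rH^j(T\Lot_BT^\vee)\cong M\otimes_BN\ne0 . \]
This forces $j=0$. So $T^\vee$ is represented over $B$ by a bounded
complex of finite projective modules in degrees $\le0$, and its dual $T$
is represented over $B^\circ$ by such a complex in degrees $\ge0$. The
latter is exact in positive degrees. Therefore $T\cong M$, and $M$ is
projective over $B^\circ$. In the same way $T^\vee\cong N$, and $N$ is
projective over $A^\circ$. So $M$ and $N$ are inverse bimodules.
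\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{A}}]
(1) The bimodule $N$ of Proposition \ref{crit} is finite on both sides.
If $B$ is left Goldie, then $Q\otimes_BN\ne0$ by the left-handed version
of Lemma \ref{bimod}(1).

In the other case let $\bar N$ be a simple quotient bimodule of $N$. Its
annihilator $I$ in $A$ is prime. Let $C$ be the right quotient ring of
$A/I$. Since $\bar N$ is finite over $B$, the right module $A/I$ embeds
in some $\bar N^r$, and so $\bar N\otimes_AC\ne0$. By Lemma
\ref{bimod}(3), $\bar N\otimes_AC$ is a $Q$-module. It receives a
nonzero $B$-linear map from $N$, so again $Q\otimes_BN\ne0$.

\medskip\noindent
(2) The only prime factor ring of $B$ is $B$, so (1) applies with $A=B$.

\medskip\noindent
(3) Let $I$ be a maximal ideal of $A$, let $C$ be the left quotient ring
of $A/I$, and put $Y=T^\vee\Lot_AC$. The cohomologies of $Y$ are
$Q$-modules by Lemma \ref{bimod}(3), and $T\Lot_BY\cong C$. Lemma
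\ref{onedeg} gives $T\cong P[n]$ with $IP=0$. Since
$A\cong\End_{B^\circ}(P)$ we get $I=0$.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{C}}]
Passing to opposite rings if necessary, we may assume $B$ is right
noetherian. Use Theorem \ref{A}(1) if $A$ is right noetherian, and
Theorem \ref{A}(3) if it is left noetherian.
\end{proof}

\section{Dualizing Complexes}

The definition is that of \cite[3.1]{YZ}.

\begin{dfn}
Let $A$ be left noetherian and $B$ right noetherian. A \emph{dualizing
complex} over $(A,B)$ is a complex $R\in\Db{A\otimes B^\circ}$, with
finite cohomologies and finite injective dimension on each side, for
which the canonical maps $A\to\RHom_{B^\circ}(R,R)$ and
$B\to\RHom_A(R,R)$ are isomorphisms. A noetherian ring is
\emph{Gorenstein} if it is a dualizing complex over itself.
\end{dfn}

\begin{proof}[Proof of Theorem \textup{\ref{B}}]
The hypotheses are unchanged when $(A,B)$ is replaced by
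$(B^\circ,A^\circ)$, so we may assume $B$ is simple. It is right Goldie,
being right noetherian.

Let $\alpha$ be the largest of the Krull dimensions of the $A$-modules
$\rH^iR$. One of these modules has an $\alpha$-critical quotient; let
$E$ be the injective hull of that quotient. Then $\Hom_A(L,E)=0$
whenever $L$ has Krull dimension less than $\alpha$. A regular element
$b\in B$ acts injectively on $\rH^iR$ by Lemma \ref{bimod}(2). Hence
$\rH^iR/(\rH^iR)b$ has Krull dimension less than $\alpha$
\cite[6.3.9]{MR}. It follows that $b$ acts bijectively on the
cohomologies of $Y=\Hom_A(R,E)$.

Choose a bounded above resolution $F\to R$ by finite free
$B^\circ$-modules. Then
\[ R\Lot_BY\cong F\otimes_B\Hom_A(R,E)\cong
\Hom_A(\Hom_{B^\circ}(F,R),E), \]
and the last complex has nonzero cohomology exactly in degree $0$. By
Lemma \ref{onedeg}, $R\cong P[n]$ for a bimodule $P$.

Assume (i), say with $B$ Goldie. Since $P$ is finite on both sides and
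$A\cong\End_{B^\circ}(P)$, \cite[1.1]{YZ} shows that $P$ is a generator
over $B^\circ$ and is projective over $A$. Its trace ideal in the simple
ring $A$ is nonzero, so $P$ is a progenerator over $A$. As
$B^\circ\cong\End_A(P)$, it is invertible.

Assume (ii), with $B$ simple. If the ring in (ii) is $B$, then $B$ is
Goldie and \cite[0.2]{YZ} applies. Otherwise $A$ is noetherian and has a
dualizing complex $R_1$. Then $\RHom_A(R_1,R)$ is a two-sided tilting
complex over $(A,B)$; see \cite[4.5]{Ye} and the proof of
\cite[0.2]{YZ}. By Theorem \ref{A}(1) the rings are Morita equivalent,
so (i) holds.

Once $P$ is invertible, both rings are simple and noetherian. They are
then Gorenstein by \cite[0.2]{YZ}.
\end{proof}

\section{Free Ideal Rings}

In this section modules are right modules. A \emph{fir} is a ring whose
one-sided ideals are free of unique rank. An $n\times n$ matrix is
\emph{full} if it is not the product of an $n\times(n-1)$ and an
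$(n-1)\times n$ matrix. An \emph{atom} is a noninvertible full matrix
that is not a product of two noninvertible square matrices. From now on,
following Cohn, a \emph{torsion module} is the cokernel of a full
matrix. We need three facts; see \cite[Chapters 3 and 7]{Co3} for the
first two and \cite{Be} for the third.

\begin{enumerate}
\rmitem{F1} Universally inverting the full matrices over a fir $F$ gives
a division ring $U(F)\supset F$. Every element of $U(F)$ is an entry of
the inverse of a full matrix.
\rmitem{F2} The torsion modules over a fir are closed under kernels,
cokernels and extensions, and each has finite length in the resulting
abelian category. The simple objects are the cokernels of atoms, and
every noninvertible full matrix is a product of atoms.
\rmitem{F3} A coproduct of firs over $k$ is a fir.
\end{enumerate}

`Simple' and `factor' will refer to composition series in the category
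of (F2). We write $C\fr{Y,Z^{\pm}}$ for the coproduct over $k$ of $C$,
the rings $k[y]$ for $y\in Y$, and the rings $k[z,z^{-1}]$ for $z\in Z$.
The next three lemmas belong to the localization theory of Cohn and
Schofield \cite{Co3,Sc}. We prove them in the form we need.

\begin{lem}\label{same}
If a fir $F'$ is obtained from a fir $F$ by universally inverting some
full matrices, then $U(F')=U(F)$.
\end{lem}

\begin{proof}
The map $F\to U(F)$ factors through $F'$, so full matrices over $F$ stay
full over $F'$. This gives a map of division rings $U(F)\to U(F')$. Its
image contains $F'$, so it is bijective.
\end{proof}

\begin{lem}\label{image}
Let $F$ be a fir, $Q=U(F)$, and $W$ a torsion module. The image of any
homomorphism $\phi:W\to Q/F$ is a torsion module.
\end{lem}

\begin{proof}
Write $W=\Cok\alpha$, with $\alpha$ full of size $n$. Then $\phi$ is
induced by $v\mapsto wv$, for a row $w$ over $Q$ such that $w\alpha$ has
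entries in $F$. Suppose the column $v$ represents a nonzero element of
the kernel. The matrix on the left below has entries in $F$ and is
singular over $Q$. So over $F$ there is a factorization
\[ \begin{pmatrix}\alpha&v\\ w\alpha&wv\end{pmatrix}=
\begin{pmatrix}\beta\\ u'\end{pmatrix}
\begin{pmatrix}\gamma&v'\end{pmatrix} \]
with $\beta,\gamma$ square of size $n$. They are full because
$\alpha=\beta\gamma$. Hence $w\beta=u'$, and $\phi$ factors through
$\Cok\beta$. This is a proper quotient of $W$, since $v=\beta v'$. Use
induction on the length.
\end{proof}

Let $\mathcal S$ be a class of simple torsion modules, closed under
isomorphism. By Lemma \ref{image}, the torsion submodules of $Q/F$ with
all factors in $\mathcal S$ form a directed set. Denote their union by
$F_{\mathcal S}/F$.

\begin{lem}\label{loc}
\begin{enumerate}
\item $F_{\mathcal S}$ is the smallest ring $E$ between $F$ and $Q$ such
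that $S\otimes_FE=0$ for all $S\in\mathcal S$.
\item A simple torsion module $S$ with $S\otimes_FF_{\mathcal S}=0$
belongs to $\mathcal S$.
\item $F_{\mathcal S}\cap F_{\mathcal S'}=F_{\mathcal S\cap\mathcal S'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Sigma$ be the set of full matrices whose cokernels have all
factors in $\mathcal S$. It contains $1$ and is closed under forming
block triangular matrices. By Lemma \ref{image}, $F_{\mathcal S}$
consists of the elements $u\alpha^{-1}v$, where $\alpha\in\Sigma$ and
$u,v$ are a row and a column over $F$. These form a ring: for sums use
$\opn{diag}(\alpha,\alpha')$, and for products use
$\left(\begin{smallmatrix}\alpha&-vu'\\0&\alpha'\end{smallmatrix}\right)$.
It remains to note that $(\Cok\alpha)\otimes_FE=0$ if and only if
$\alpha^{-1}$ has entries in $E$.

(2) If $S=\Cok\alpha$, then $\alpha^{-1}$ embeds $S$ in
$(F_{\mathcal S}/F)^n$, hence in a torsion module with all factors in
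$\mathcal S$.

(3) The intersection of torsion submodules $W,W'\subset Q/F$ is torsion,
being the kernel of $W\oplus W'\to W+W'$.
\end{proof}

Call a module $M$ with $F\subset M\subset Q$ a \emph{lattice} if $M/F$
is torsion. By (F1) and Lemma \ref{loc}(1), $Q$ is the directed union of
the lattices. A lattice $M$ has a presentation with one more generator
than relations, and $M\otimes_FQ\cong Q$. Consequently $M/cF$ is torsion
for every nonzero $c\in M$.

Now fix a fir $\Lambda$ and disjoint infinite sets of variables
$X_1,X_2,\dots$. Put
\[ F_n=\Lambda\fr{X_1,\dots,X_n},\qquad F=\bigcup F_n,\qquad
Q_n=U(F_n),\qquad Q=U(F). \]
The ring $F_n$ is a retract of $F$, so its full matrices stay full over
$F$. Hence $Q_n\subset Q$ and $Q=\bigcup Q_n$. By Lemma \ref{same}, the
fir $E_n=Q_n\fr{X_{n+1},X_{n+2},\dots}$ has $U(E_n)=Q$. Likewise
$U(Q_n\fr{Y,Z^\pm})=Q_{n+1}$ for every partition $X_{n+1}=Y\sqcup Z$.

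Let $V_n\subset Q_n$ be generated by $F_n$ and the entries of the
inverses of those atoms of $F_n$ that are not invertible over
$Q_0\fr{X_1,\dots,X_n}$. Thus $V_0=\Lambda$. This is a free analogue of
Nagata's ring $\Lambda(X)$; compare also the principal ideal domains of
Cohn and Schofield \cite{CS}.

\begin{prop}\label{gauss}
The rings $V_n$ form a chain, and their union $V$ has these properties.
\begin{enumerate}
\item $V\cap Q_n=V_n$, and $V\cap Q_n\fr{Y,Z^\pm}=V_n\fr{Y,Z^\pm}$ for
every partition $X_{n+1}=Y\sqcup Z$.
\item $V$ is a left and right principal ideal domain with quotient ring
$Q$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1.} We show that an atom $\alpha$ of $F_n$ is an atom of $F$.
It is noninvertible over $F$ because $F_n$ is a retract. Grade $F$ and
$E_n$ by the degree in $X_{n+1},X_{n+2},\dots$. If $\alpha=\beta\gamma$
over $F$, then $\alpha=\beta_0\gamma_0$, and one factor, say $\gamma_0$,
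is invertible over $F_n$. The matrix $\gamma^{-1}=\alpha^{-1}\beta$ has
entries in $E_n$. Its homogeneous components are computed recursively
from $\gamma_0^{-1}$ and the components of $\gamma$, so they have entries
in $F$. Thus $\gamma$ is invertible over $F$.

Conversely an atom of $F$ with entries in $F_n$ is an atom of $F_n$, so
the $V_n$ form a chain. Let $\mathcal S_n$ be the class of simple
torsion $F$-modules presented by atoms of $F_n$, and let $\mathcal S$ be
the complement of $\mathcal S_0$. Lemma \ref{loc}(1,2) gives
\[ E_n=F_{\mathcal S_n},\qquad V=F_{\mathcal S}. \]

\medskip\noindent
\emph{Step 2.} We prove (1). A variable $z\in Z$ is an atom of $F$.
Indeed, in a factorization of $z$ one factor lies in $\Lambda$, and it
is a unit because $\Lambda z\Lambda\cong\Lambda\otimes\Lambda$. As $z$
is not invertible in $E_0$, we have $z^{-1}\in V$. So
$V_n\fr{Y,Z^\pm}\subset V$.

Let $\mathcal S'$ consist of $\mathcal S_n$ and the modules $F/zF$ for
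$z\in Z$. By Lemma \ref{loc}, an element $q\in V\cap Q_n\fr{Y,Z^\pm}$
lies in $F_{\mathcal S\cap\mathcal S'}$, hence in the ring generated by
$F$, $V_n$ and $Z^{-1}$. The retraction $E_{n+1}\to Q_{n+1}$ that kills
the variables fixes $q$ and maps this ring into $V_n\fr{Y,Z^\pm}$. This
proves the second formula. The first follows by taking $Z=\emptyset$ and
looking at degree $0$.

\medskip\noindent
\emph{Step 3.} Let $m_1,\dots,m_r\in Q_n$ be nonzero, let
$x_1,\dots,x_r\in X_{n+1}$ be distinct, and put $m=\sum m_ix_i$. We show
that $\sum m_iV=mV$.

Choose a lattice $M_0\subset Q_n$ over $F_n$ containing the $m_i$, and
let $M=M_0F$. By Lemma \ref{image}, $M$ is a lattice and all factors of
$M/F$ lie in $\mathcal S_n$. Hence $M\otimes_FE_n\cong E_n$. The torsion
module $W=M/mF$ therefore has $W\otimes_FE_n\cong E_n/mE_n$. This is a
simple torsion $E_n$-module, because $m$ has degree $1$ and $Q_n$ is a
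division ring. Full matrices over $F$ stay full over $E_n$, so
$-\otimes_FE_n$ is an exact functor between the categories of torsion
modules. By Lemma \ref{loc}(2), exactly one factor of $W$ lies outside
$\mathcal S_n$.

Let $W_1$ be a simple torsion submodule of $W\cong m^{-1}M/F$. Suppose
$W_1\in\mathcal S_n$. Then there is $w\in E_n\setminus F$ with
$mw\in M\subset Q_nF$. Sorting monomials by their first variable gives
\[ E_n=Q_n\oplus\bigoplus_xQ_nxE_n,\qquad
Q_nF=Q_n\oplus\bigoplus_xQ_nxF, \]
where $x$ runs over $X_{n+1}\cup X_{n+2}\cup\cdots$ and
$Q_nxE_n\cong Q_n\otimes E_n$. The $x_1$-component of $mw$ is
$m_1\otimes w$, so $w\in F$, a contradiction. Thus
$W_1\notin\mathcal S_n$, and all factors of $W/W_1$ lie in
$\mathcal S_n$.

For $S\in\mathcal S_n$ the map $S^r\to S$, $(s_i)\mapsto\sum s_ix_i$, is
injective. To see this, write $S=S_0\otimes_{F_n}F$ and use the
decomposition $F=F_n\oplus\bigoplus_xFxF_n$, in which
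$FxF_n\cong F\otimes F_n$. Injectivity passes to extensions, so it holds
for $W/W_1$. Since $\sum m_ix_i$ vanishes in $W$, the class of each
$m_i$ lies in $W_1$. But $W_1\in\mathcal S$, so $m^{-1}m_i\in V$, as
required.

The definition of $V$ is left-right symmetric. So every finite left or
right $V$-submodule of $Q$ is cyclic. Applied to the modules generated
by $1$ and $q$, this shows that each $q\in Q$ is a left and a right
fraction over $V$.

\medskip\noindent
\emph{Step 4.} It remains to prove the ascending chain condition for
principal one-sided ideals. We use a variant of the divisor map of
\cite{Co2}. Let $\lambda(W)$ be the number of factors of $W$ in
$\mathcal S_0$. For $c\in Q^\times$ choose a lattice $M\ni c$, and put
\[ \delta(c)=\lambda(M/cF)-\lambda(M/F). \]
This does not depend on $M$. If $M$ also contains $cc'$, then $c^{-1}M$
is a lattice containing $c'$, and we get
$\delta(cc')=\delta(c)+\delta(c')$. For $c\in V$ we can take
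$\lambda(M/F)=0$, so $\delta(c)\ge0$. If moreover $\delta(c)=0$, then
$\lambda(c^{-1}M/F)=0$, and $c^{-1}\in V$. So $\delta$ is positive on
the nonzero nonunits of $V$, and the chain condition follows.
\end{proof}

\section{Simple Principal Ideal Domains}

On the projective line there is no nonzero map
$\mathcal O(1)\to\mathcal O$. We shall adjoin generic morphisms that make
the endomorphism rings of these two bundles principal, while preserving
this vanishing.

We begin with a normal form. The \emph{letters} of $C\fr{Y,Z^\pm}$ are
the elements of $Y\cup Z\cup Z^{-1}$. Filter this ring by the number of
letters. The standard basis of a coproduct gives
\begin{equation}\label{gr}
\opn{gr}_dC\fr{Y,Z^\pm}=\bigoplus_{(w_1,\dots,w_d)}
C_0\otimes C_1\otimes\dots\otimes C_d ,
\end{equation}
where the $w_i$ are letters and $c_0\otimes\dots\otimes c_d$ stands for
$c_0w_1c_1\cdots w_dc_d$. Here $C_i=C/k$ if $0<i<d$ and
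$w_{i+1}=w_i^{-1}$, and $C_i=C$ otherwise. In particular an inclusion
$C\subset C'$ induces an injection of the graded rings.

The index $p$ will run over the integers $\ge-1$. Put
\[ Q_0=k(t),\quad \Lambda_{-1}=k[t^{-1}],\quad \Lambda_0=k[t],\quad
t_{-1}=t,\quad t_p=1\ \ (p\ge0). \]
We construct division rings $Q_0\subset Q_1\subset\cdots$ and firs
$\Lambda_n$ with $U(\Lambda_n)=Q_n$. At stage $n$ we also have, for each
$p\le n$, infinite sets $X_{p,j}\subset Q_j$ such that
\begin{equation}\label{free}
Q_n=U\bigl(\Lambda_p\fr{X_{p,j}\mid\max(p,0)<j\le n}\bigr).
\end{equation}
Let $V_{p,n}\subset Q_n$ be the ring attached to this presentation in
Section 4.

To pass to stage $n+1$, consider families $(f_p,g_p,h_p)_{p\le n}$ in
$Q_n\times Q_n^\times\times Q_n^\times$ of the following four types.
\begin{enumerate}
\rmitem{Y1} $g_p=h_p=1$, with $f_p$ arbitrary.
\rmitem{Y2} $g_p=h_p=t_p$, with $f_p$ arbitrary.
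\rmitem{Z1} $f_p=0$, $g_p=1$ and $h_p\in V_{p,n}$.
\rmitem{Z2} $f_p=0$, $h_p=t_p$ and $g_p^{-1}t_p\in V_{p,n}$.
\end{enumerate}
Take a variable $x$ for each type and each family of that type. Let $Y$
be the set of variables of the first two types, and $Z$ the set of the
others. Define
\[ \Lambda_{n+1}=Q_n\fr{Y,Z^\pm},\qquad Q_{n+1}=U(\Lambda_{n+1}),\qquad
x_p=h_p^{-1}(x-f_p)g_p . \]
For each $p\le n$ the substitution $x\mapsto x_p$ is a filtered
automorphism of $\Lambda_{n+1}$ over $Q_n$. So
$\Lambda_{n+1}=Q_n\fr{Y_p,Z_p^\pm}$, where $Y_p$ and $Z_p$ are the images
of $Y$ and $Z$. Put $X_{p,n+1}=Y_p\cup Z_p$. By Lemma \ref{same},
\eqref{free} holds at stage $n+1$.

Let $Q=\bigcup Q_n$ and $V_p=\bigcup_nV_{p,n}$. By Proposition
\ref{gauss} each $V_p$ is a principal ideal domain with quotient ring
$Q$. Moreover $V_p\cap Q_{\max(p,0)}=\Lambda_p$, and
\begin{equation}\label{charts}
\Lambda_{n+1}\subset V_p\ \ (p>n),\qquad
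V_p\cap\Lambda_{n+1}=V_{p,n}\fr{Y_p,Z_p^\pm}\ \ (p\le n).
\end{equation}
Thus a nonzero element of $Q_n$ is a unit of $V_p$ for all $p>n$. Define
\[ V_p'=t_pV_pt_p^{-1},\qquad A=\bigcap_pV_p',\qquad B=\bigcap_pV_p,
\qquad P=\bigcap_pt_pV_p . \]
Then $P$ is an $A$-$B$-bimodule.

\begin{lem}\label{approx}
\begin{enumerate}
\item The diagonal maps $Q\to\bigoplus_pQ/V_p$ and
$Q\to\bigoplus_pQ/V'_p$ are surjective.
\item Let $L_p\subset V_p$ be nonzero right ideals, almost all equal to
$V_p$. Then there is $b\in B$ with $L_p=bV_p$ for all $p$.
\item Let $L_p\subset V'_p$ be nonzero left ideals, almost all equal to
$V'_p$. Then there is $a\in A$ with $L_p=V'_pa$ for all $p$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case choose $n$ so large that the data are trivial for $p>n$,
and are given by elements of $Q_n$ for $p\le n$. We use \eqref{charts}.

(1) The class of $(f_p)$ is the image of the corresponding variable of
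type (Y1), respectively (Y2).

(2) Write $L_p=h_pV_p$, and let $z$ be the corresponding variable of
type (Z1). For $p\le n$ we have $z=h_pz_p$ with $z_p$ a unit of $V_p$.
For $p>n$, $z$ is itself a unit of $V_p$. Take $b=z$.

(3) Write $L_p=V'_pa_p$. Take the variable $z$ of type (Z2) with
$g_p=a_p^{-1}t_p$, and note that $z=(t_pz_pt_p^{-1})a_p$.
\end{proof}

\begin{lem}\label{vanish}
If $q\in Q$ and $qt_p\in V_p$ for all $p$, then $q=0$.
\end{lem}

\begin{proof}
If $q\in Q_0$, then $q\in k[t]\cap t^{-1}k[t^{-1}]=0$. Assume the lemma
for $Q_n$, and let $q\in Q_{n+1}$. The condition at $p=n+1$ gives
$q\in\Lambda_{n+1}$. If $q\notin Q_n$, it has filtration degree $d\ge1$.
Let $\theta\in C_0\otimes\dots\otimes C_d$ be a nonzero component of its
leading term in \eqref{gr}, belonging to $(w_1,\dots,w_d)$.

Each letter $w$ comes with families $g_p(w),h_p(w)$; for $w=z^{-1}$ we
interchange those of $z$. Letters arising from (Y1) and (Z1) are of the
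\emph{first kind}, and satisfy $g_p,h_p\in V_p$. The others are of the
\emph{second kind}, and satisfy $g_p^{-1}t_p,\,h_p^{-1}t_p\in V_p$.
Introduce a symbol $w_0$ of the first kind with $g_p(w_0)=1$, and a
symbol $w_{d+1}$ of the second kind with $h_p(w_{d+1})=t_p$.

For $p\le n$ we have $qt_p\in V_{p,n}\fr{Y_p,Z_p^\pm}$ by
\eqref{charts}. Taking leading terms, we see that $\theta$ lies in the
tensor product of the images in $C_i$ of the subspaces
\[ H_{p,i}=g_p(w_i)\,V_{p,n}\,h_p(w_{i+1})^{-1}\subset Q_n
\qquad(0\le i\le d). \]
Choose $i$ with $w_i$ of the first kind and $w_{i+1}$ of the second.
These are not inverse to each other, so $C_i=Q_n$. Applying suitable
$k$-linear forms to the other tensor factors of $\theta$, we obtain a
nonzero $q'\in Q_n$ that lies in $H_{p,i}$ for all $p\le n$. Then
$q't_p\in V_p$ for $p\le n$. For $p>n$ this holds because
$Q_n\subset V_p$. So $q'$ contradicts the inductive hypothesis.
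\end{proof}

\begin{prop}\label{prid}
$B$ is a simple principal right ideal domain, and $A$ is a simple
principal left ideal domain. Both have center $k$.
\end{prop}

\begin{proof}
We treat $B$. The proof for $A$ is its mirror image, with $V'_p$ and
(Y2) in place of $V_p$ and (Y1).

Let $b_1,b_2\in B$ be nonzero. We claim that $b_1B+b_2B$ is principal.
By Lemma \ref{approx}(2) we can remove a common left factor and assume
that $b_1V_p+b_2V_p=V_p$ for all $p$. Write $b_1u_p+b_2v_p=1$ in $V_p$,
with $v_p=0$ for almost all $p$. By Lemma \ref{approx}(2) again, there
is $e\ne0$ with $V_p\cap b_2^{-1}b_1V_p=eV_p$ for all $p$. Lemma
\ref{approx}(1) provides $v\in Q$ with $v-v_p\in eV_p$ for all $p$. Then
$v\in B$, and
\[ u:=b_1^{-1}(1-b_2v)=u_p-b_1^{-1}b_2(v-v_p) \]
lies in every $V_p$. Thus $b_1u+b_2v=1$ in $B$, which proves the claim.

For nonzero $b\in B$ we have $bB=\bigcap bV_p$, and $bV_p=V_p$ for
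almost all $p$. Since the $V_p$ are noetherian, ascending chains of
principal right ideals of $B$ terminate. So every right ideal is
principal.

Let $bB$ be a nonzero two-sided ideal, with $b\in Q_n$. Let
$y\in\Lambda_{n+1}$ be the variable of type (Y1) with all $f_p=0$. Then
$y\in B$, so $b^{-1}yb\in B$. By \eqref{gr} and \eqref{charts},
$b^{-1}\otimes b\in V_{p,n}\otimes V_{p,n}$ for $p\le n$. Hence $b^{-1}$
lies in every $V_p$, and $bB=B$. Finally, a central element $b\in Q_n$
of $B$ commutes with $y$. So $b\otimes1=1\otimes b$, and $b\in k$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{D}(1)}]
By Lemma \ref{approx} there are $c\in B$ and $a\in A$ with
$t_p^{-1}V_p=cV_p$ and $V_p't_p^{-1}=V'_pa$ for all $p$. It follows that
$V_pt_p=V_pc^{-1}$ and $at_p^2V_p=t_pV_p$.

Consider the exact sequence $0\to Q\to Q^2\to Q\to0$ with maps
$s\mapsto(ts,-s)$ and $(u,v)\mapsto u+tv$. Since $t^{-1}\in V_{-1}$, and
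$t\in V_p$ for $p\ge0$, it restricts to split exact sequences of right
$V_p$-modules
\begin{equation}\label{euler}
0\to t_p^{j-1}V_p\to(t_p^jV_p)^2\to t_p^{j+1}V_p\to0 .
\end{equation}
By the snake lemma, the intersection of these sequences over all $p$ is
exact as soon as $Q\to\bigoplus_pQ/t_p^{j-1}V_p$ is surjective. For
$j=0,1$ this holds by Lemma \ref{approx}(1). Identifying $cB$ with $B$
and $a^{-1}P$ with $P$, we get exact sequences of $B^\circ$-modules
\begin{equation}\label{seqs}
0\to B\xrightarrow{\ \sigma\ }B^2\to P\to0,\qquad
0\to B\to P^2\to P\to0,
\end{equation}
where $\sigma=\left(\begin{smallmatrix}tc\\-c\end{smallmatrix}\right)$.

Next apply $\Hom_{V_p^\circ}(-,t_pV_p)$ to \eqref{euler} with $j=0$.
This gives exact sequences
\[ 0\to V'_p\to(t_pV_p)^2\to t_pV_pc^{-1}\to0 \]
with maps $q\mapsto(q,qt)$ and $(u,v)\mapsto ut-v$. Their intersection
$0\to A\to P^2\to Pc^{-1}\to0$ is exact by Lemma \ref{approx}(1). After
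right multiplication by $c$, its second map is
$\Hom_{B^\circ}(\sigma,P)$. Hence $\End_{B^\circ}(P)=A$ and
$\Ext^1_{B^\circ}(P,P)=0$.

So $P$ is a tilting module, and thus a two-sided tilting complex over
$(A,B)$. In particular it is finite on both sides, with derived
endomorphism rings $A$ and $B$. It has injective dimension at most $1$
on both sides by Proposition \ref{prid}, so it is a dualizing complex.

Finally, if $u,v\in B$ and $utc=vc$, then $u$ and $ut$ both lie in $B$.
Lemma \ref{vanish} gives $u=0$. Thus
\begin{equation}\label{nonore}
Btc\cap Bc=0 .
\end{equation}
The domain $B$ is therefore not left Ore, and not left noetherian. As
$A$ is left noetherian, the two rings are not Morita equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{D}(3)}]
Take a copy $B_g$ of $B$ for each $g\in G$. Let
$D'=\bigotimes_{g\ne1}B_g$, the direct limit of the finite tensor
products, and put $D=B_1\otimes D'$ and $C=A\otimes D'$. The ring $C$ is
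simple because $A$ and $B$ are simple with center $k$. The bimodule
$T=P\otimes D'$ is a two-sided tilting complex over $(C,D)$.

The group $G$ acts on $D$ by permuting the factors. Let $D_g$ be the
bimodule $D$ with right action twisted by $g$. We obtain a homomorphism
\[ G\to\opn{DPic}(C),\qquad g\mapsto T\Lot_DD_g\Lot_DT^\vee . \]
Suppose some $g\ne1$ is sent to $L[n]$, with $L$ an invertible bimodule.
Then $n=0$ and $T\otimes_DD_g\cong L\otimes_CT$. So $T\otimes_DD_g$ is a
summand of some $T^r$ as a $D^\circ$-module. Over the subring
$B_{g^{-1}}$ the module $T$ is free, whereas $T\otimes_DD_g$ is a direct
sum of copies of $P$. Hence $P$ is projective over $B^\circ$. This is
absurd, since $P\neq0$ and $\Hom_{B^\circ}(P,B)=0$ by \eqref{seqs} and
\eqref{nonore}.
\end{proof}

\section{Simplicity is not a Derived Invariant}

We keep $B$, $P$, $c$ and $\sigma$ from Section 5. A pair of rings
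$(C,D)$ is \emph{admissible} if $B\subset C\subset D$, the ring $D$ is a
division ring, and $Ctc\cap Cc=0$. The pair $(B,Q)$ is admissible by
\eqref{nonore}, and so is the union of any chain of admissible pairs.
The last condition says that $\sigma$ is annihilated by no nonzero row.
It passes from $C$ to any overring that is free as a right $C$-module.

\begin{lem}\label{ext}
Let $(C,D)$ be admissible. Each of the following can be achieved in some
admissible pair $(C',D')$ containing $(C,D)$.
\begin{enumerate}
\item The nonzero elements of $C$ have a common nonzero right multiple.
\item The equation $\rho\zeta+\eta\rho=u$ has a solution in square
matrices $\zeta,\eta$ over $C'$. Here $\rho$ and $u$ are given
$r\times s$ matrices over $C$, such that no nonzero row over $C$
annihilates $\rho$, and $\rho$ has a left inverse $\rho'$ over $D$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a variable $x$, and let $C'=C\oplus D\fr{x}xC$ and
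$D'=U(D\fr{x})$. The ring $C'$ is free as a right $C$-module, and
$x\in bC'$ for every nonzero $b\in C$.

\medskip\noindent
(2) Let $\xi$ be an $s\times r$ matrix of variables, and put
$D'=U(D\fr{\xi})$. The matrices
\[ \zeta=\xi\rho,\qquad \eta=u\rho'-\rho\xi \]
solve the equation. Let $W\subset D\fr{\xi}$ be the $C$-bimodule
generated by $1$ and their entries, and let $C'=\bigcup_nW^n$ be the ring
it generates. It suffices to show that the top homogeneous component of
every element of $C'$ lies in $C\fr{\xi}$. For then a nonzero row over
$C'$ annihilating $\sigma$ gives such a row over $C\fr{\xi}$, which is
free as a right $C$-module.

Identify the degree one part $E$ of $C\fr{\xi}$ with
$C^{1\times s}\otimes C^{r\times1}$, by $p\otimes q\mapsto p\xi q$. Put
$I=C^{1\times r}\rho$ and $J=\rho\,C^{s\times1}$. An element of $W$ has
the form
\[ w=c_0+\sum p_i\zeta q_i+\sum p'_j\eta q'_j , \]
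with $c_0\in C$ and with rows and columns over $C$. Its linear part is
$\sum p_i\otimes\rho q_i-\sum p'_j\rho\otimes q'_j$. The linear parts
therefore form the bimodule
$\overline W=C^{1\times s}\otimes J+I\otimes C^{r\times1}\subset E$.

Suppose the linear part of $w$ vanishes. Then its two sums are equal to
an element $\sum p''_l\rho\otimes\rho q''_l$ of $I\otimes J$. As $\rho$
is injective on rows and on columns,
\[ \sum p_i\otimes q_i=\sum p''_l\rho\otimes q''_l,\qquad
\sum p'_j\otimes q'_j=\sum p''_l\otimes\rho q''_l . \]
Hence $w=c_0+\sum p''_luq''_l\in C$. This proves $W/C\cong\overline W$.

The left $C$-module
$E/\overline W\cong(C^{1\times s}/I)\otimes(C^{r\times1}/J)$ has
projective dimension at most $1$, and $E$ is free on each side. So
$\overline W$ is projective on the left. By induction on $n$, the map
$\overline W^{\otimes_Cn}\to E^{\otimes_Cn}\subset C\fr{\xi}$ is
injective. It is the composite of the surjection
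$\overline W^{\otimes_Cn}\to W^n/W^{n-1}$ with the map taking the
component of degree $n$. Therefore an element of $W^n\setminus W^{n-1}$
has degree exactly $n$, and its top component lies in $C\fr{\xi}$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{D}(2)}]
Let $\tau$ be the $3\times2$ block diagonal matrix
$\opn{diag}(\sigma,c)$. For any admissible pair, Lemma \ref{ext}(2)
applies to $\rho=\tau$ and to every nonzero $\rho\in C$. Starting from
$(B,Q)$, solve all these equations one after another, taking unions at
limit ordinals, and then apply Lemma \ref{ext}(1). Repeat this countably
many times. The union is an admissible pair $(C,D)$ in which $C$ is a
right Ore domain, $bC+Cb=C$ for all nonzero $b\in C$, and
\[ \tau\,C^{2\times2}+C^{3\times3}\tau=C^{3\times2}. \]
In particular $C$ is simple.

Let $P'=\Cok\tau=(P\otimes_BC)\oplus C/cC$. The displayed equality says
that $\Ext^1_{C^\circ}(P',P')=0$. Since $C$ is a domain,
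$\opn{Tor}^B_1(P,C)=0$, so the second sequence in \eqref{seqs} stays
exact after tensoring with $C$. Hence $P'$ is a tilting module, and $C$
is derived equivalent to $A'=\End_{C^\circ}(P')$.

The element $c$ is not a unit of $C$, because $Ctc\cap Cc=0$. So the
projection of $P'$ onto $C/cC$ is a nonzero element of $A'$. It lies in
the kernel of the ring homomorphism
$A'\to\End_{D^\circ}(P'\otimes_CD)\cong D$. Thus $A'$ is not simple.
\end{proof}

One case lies between Theorems \ref{B} and \ref{D}(1), and we have not
decided it.

\begin{que}
Let $R$ be a dualizing complex over $(A,B)$, with $B$ simple and Goldie.
Must $A$ be simple?
\end{que}

In this situation the proof of Theorem \ref{B} gives $R\cong P[n]$, with
$P$ finite projective over $A$ and a generator over $B^\circ$. So $B$ is
noetherian and has finite right injective dimension. By Theorem
\ref{B}(ii), a negative answer would therefore produce a simple
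noetherian ring with finite injective dimension on one side only. Shaul
\cite{Sh} has recently found noetherian rings with this property, but
they are not simple.

\end{document}
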